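\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}

\title[First-Order Approximations for Reflected SDEs]{On First-Order Adaptive Approximations for Reflected SDEs with Discontinuous Drift Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an explicit adaptive Euler-type scheme for SDEs driven by a standard Brownian motion in $\R^d$ and reflected in a convex set, whose boundary need not be smooth. The drift may be any one-sided Lipschitz function of polynomial growth, continuous or not. Under a mild volume condition on the set, it may instead be piecewise Lipschitz with jumps in arbitrary directions. With $n$ steps on average, the strong error is $n^{-1}$ up to logarithms. Order one is optimal among all methods based on point evaluations of the Brownian motion. In dimension $d\ge2$, the best orders we know of in the literature are $1/4$ for general convex sets and $3/4$ for discontinuous drifts.
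\end{abstract}

\maketitle

\section{Introduction}

Fix a filtered probability space with the usual conditions, carrying a $d$-dimensional Brownian motion $W$. Let $D\subseteq\R^d$ be closed and convex with non-empty interior; $D=\R^d$ is allowed. A unit vector $n$ is an inward normal at $z\in\partial D$ if $\ip{y-z}{n}\ge0$ for all $y\in D$. For a Borel function $b:\R^d\to\R^d$ and $x_0\in D$, we study
\begin{equation}\label{sde}
X_t=x_0+\int_0^t b(X_s)\,ds+W_t+K_t,\qquad t\in[0,1].
\end{equation}
Here $X$ is continuous, adapted and $D$-valued. The process $K_t=\int_0^t n_s\,d|K|_s$ has finite variation, the measure $d|K|$ is carried by $\{s:X_s\in\partial D\}$, and $n_s$ is an inward normal at $X_s$.

Let $\Pi$ be the projection onto $D$. Let $U_0,U_1,\dots$ be independent, uniform on $(0,1)$, and independent of $(X,W)$. We adjoin them to the initial $\sigma$-field. For $\ell\in\mathbb N$ put $\delta=2^{-\ell}$ and $b^\delta=b/\max(1,\delta|b|)$. Starting from $t_0=0$ and $y_0=x_0$, our scheme is
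\begin{equation}\label{scheme}
\begin{aligned}
t_{k+1}&=t_k+\tau_k,\qquad s_k=t_k+U_k\tau_k,\\
y_{k+1}&=\Pi\big(y_k+\tau_k\,b^\delta(y_k+W_{s_k}-W_{t_k})+W_{t_{k+1}}-W_{t_k}\big).
\end{aligned}
\end{equation}
The step $\tau_k\in[\delta^2,\delta]$ is determined by $(t_k,y_k)$ through a rule given in Section \ref{sec:results}. The scheme stops at the index $N$ with $t_N=1$.

Equations of the form \eqref{sde} describe constrained Langevin dynamics, dry friction and rank-based particle systems. With additive noise, a smooth drift and no boundary, the Euler scheme has strong order one. A boundary or a jump in the drift destroys this rate.

For reflected equations, the projected Euler scheme has, up to logarithms, order at least $1/4$ in general convex domains and $1/2$ in polyhedra \cite{Pet,Slo}. Order $1/2$ was recently proved for super-linear coefficients in \cite{CHC}, but that scheme solves a Skorokhod problem along the whole Brownian path in each step. On the half-line, methods with prescribed evaluation times cannot exceed order $1/2$, while adaptive ones are much faster \cite{CHH,HH}. Giles and Ramanan \cite{GR} proposed to shrink the step from $\delta$ to $\delta^2$ near the boundary of a multi-dimensional domain. We know of no proof that this gives first order in non-smooth domains.

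For general monotone drifts, \cite{EKKL} obtains order $1/4$. For discontinuous drifts of suitable Sobolev regularity and non-degenerate additive noise, the Euler scheme has order $3/4$ up to an arbitrarily small loss \cite{DGL}. Prescribed evaluation times cannot do better \cite{MGY}. With adaptive steps, Yaroslavtseva \cite{Yar} reached order one for scalar equations with piecewise smooth coefficients. The multi-dimensional adaptive scheme of \cite{NSS} has order $1/2$, up to logarithms. To our knowledge it has remained open whether first order can be recovered when $d\ge2$, either for a discontinuous drift or for a general convex domain. We show that it can, for both at once.

Our step rule resembles the device of Kumar and Sabanis \cite{KS}, which follows \cite{Sab}: drift and diffusion are damped by one common, state-dependent factor, so that the inequalities relating them survive. In \cite{KS} the factor is small where the coefficients are large. Here it is small where the equation is irregular, and it also multiplies the clock, so the damping creates no bias. Indeed, with $\theta=\tau_k/\delta$, a step of \eqref{scheme} is a step of length $\delta$ with drift $\theta b^\delta$, covariance $\theta I$ and clock speed $\theta$. The bounded drift $b^\delta$ is a variant of the taming in \cite{HJK}. Evaluating it at a random time is taken from \cite{KW}, and the refinement near singular sets follows \cite{GR,NSS,Yar}.

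The main difficulty is that the usual estimate of the squared error loses a square root at the boundary. We subtract from the squared error a function of its normal component, in the spirit of the construction of Dupuis and Ishii \cite{DI} for polyhedra. In a general convex set the normal moves, and the price is its total variation over the times at which $X$ is near the boundary. Convexity and a heat kernel bound show that this variation is only polylogarithmic.

We end with notation. The open ball is $B(x,r)$, and $\osc(f;x,r)=\diam f(B(x,r))$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$. A dyadic number has the form $2^{-i}$, and a dyadic interval has the form $[j\tau,(j+1)\tau]$ with $\tau$ dyadic. Constants $C$ do not depend on $\ell$.

\section{Assumptions and Statement of Results}\label{sec:results}

After a translation, the following always holds.

\medskip\noindent\textbf{A-1.} $D$ contains the closed ball of radius $r_0\in(0,1]$ about the origin.

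\medskip\noindent For the drift we require \emph{one} of the next two assumptions.

\medskip\noindent\textbf{A-2.} There are $L,\chi\ge1$ such that, for all $x,y\in\R^d$,
\[
\ip{x-y}{b(x)-b(y)}\le L|x-y|^2,\qquad |b(x)|\le L(1+|x|)^\chi .
\]

\noindent\textbf{A-3.} There are $L\ge1$ and a closed set $\Theta$ such that, for $x\in\R^d$ and $0<r\le s\le1$,
\begin{gather*}
\osc(b;x,r)\le L\big(r+1_{\{\dist(x,\Theta)<r\}}\big),\\
\vol\{z\in B(x,s):\dist(z,\Theta)<r\}\le Lrs^{d-1},
\end{gather*}
and $\vol(D\cap B(x,s))\ge s^d/L$ if $x\in D$. In this case we put $\chi=1$.

\begin{rem}
The condition on $\Theta$ holds for finite unions of hyperplanes and compact Lipschitz hypersurfaces. The condition on $D$ in A-3 holds for bounded sets, polyhedra and $\R^d$. Under either assumption,
\begin{equation}\label{growth}
\ip{x}{b(x)}\le C(1+|x|^2),\qquad |b(x)|\le C(1+|x|)^\chi .
\end{equation}
Weak solutions of \eqref{sde} exist, by Girsanov's theorem applied to reflected Brownian motion \cite{Tan} and the tail bound in Lemma \ref{lem:path}. Below, $X$ is any solution. Theorem \ref{thm:main} implies that it is pathwise unique.
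\end{rem}

The \emph{test points} of a pair $(y,\tau)$ are the $2d$ points $y\pm2\ell\sqrt{d\tau}\,e_i$, where $e_1,\dots,e_d$ is the standard basis. The pair \emph{passes} if both of the following hold.

\begin{itemize}
\item[(T1)] All test points lie in $D$.
\item[(T2)] Under A-2: $\tau|b(z)-b(y)|\le\delta^{3/2}$ for every test point $z$.\\
Under A-3: $\tau\le\delta^{3/2}$ or $\dist(y,\Theta)\ge2\ell\sqrt\tau$.
\end{itemize}

Divide $[0,1]$ into intervals of length $\delta$ and treat them from left to right. Suppose the current interval is $[t_k,t_k+\tau]$. If $\tau=\delta^2$ or $(y_k,\tau)$ passes, take the step $\tau_k=\tau$. Otherwise replace the interval by its two halves.

Thus $N\le\delta^{-2}$, and $N$ equals $\delta^{-1}$ plus the number of failed tests. The scheme uses $2N$ values of $W$ and $O(dN)$ evaluations of $b$ and $\Pi$, and of $\dist(\cdot,\Theta)$ under A-3. Under A-2 it needs no information on where $b$ is discontinuous. Set
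\[
Z_t=y_k+W_t-W_{t_k}\quad\text{for }t\in[t_k,t_{k+1}),\qquad Z_1=y_N .
\]

\begin{thm}\label{thm:main}
Assume A-1 and either A-2 or A-3. There is $\kappa=\kappa(d,\chi)$ such that, for all $p\ge1$ and $\ell\in\mathbb N$,
\[
\Big\|\sup_{t\le1}|X_t-Z_t|\Big\|_p\le C_p\,\ell^\kappa\delta,\qquad
\|N\|_p\le C_p\,\ell^\kappa\delta^{-1}.
\]
In particular, with $n=EN$,
\[
\Big\|\max_{k\le N}|X_{t_k}-y_k|\Big\|_p\le C_p'\,n^{-1}(\log n)^{2\kappa}.
\]
\end{thm}

The proof is given in Section \ref{sec:proof}.

\begin{rem}
The order is optimal under each assumption. For $D=\R$ and $b(x)=-x$, every method using on average $n$ sequentially chosen values of $W$ has root mean square error at least $c/n$ at time $1$ \cite{MG}. Conditioning extends this bound to methods with auxiliary randomness. We have not optimized $\kappa$. Our proof needs the noise to be a standard Brownian motion. For general multiplicative noise, order $1/2$ is a barrier even with smooth coefficients \cite{CC}.
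\end{rem}

\subsection{Constrained Langevin dynamics}
Let $V:\R^d\to\R$ be convex and of polynomial growth, and let $-b$ be a Borel selection of $\partial V$. Then A-2 holds, even if the kinks of $V$ are dense. Any convex set with interior may serve as the constraint. One example is $V(x)=|x|^4+\sum_i|x_i|$ on the cone of positive semi-definite matrices.

\subsection{Rank-based particle systems}
Let $b_i(x)$ depend only on the rank of $x_i$ among $x_1,\dots,x_d$. Then A-3 holds with $D=\R^d$ and $\Theta=\bigcup_{i\ne j}\{x_i=x_j\}$, whether the interaction is attractive or repulsive.

\subsection{Unbiased estimation}
Since the squared error decays faster than the cost grows, the randomization of Rhee and Glynn \cite{RG} applies.

\begin{cor}\label{cor:mc}
Under the assumptions of Theorem \ref{thm:main}, let $f$ be Lipschitz. Then $Ef(X_1)$ has an unbiased estimator with finite variance and finite expected cost. Hence root mean square accuracy $\varepsilon$ is reached at expected cost $O(\varepsilon^{-2})$.
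\end{cor}

\section{Moment and Occupation Bounds}

From now on $\ell$ is large. We write $f\lesssim g$ if $f\le\ell^{c}g$ for all sufficiently large $\ell$, where $c$ depends only on $d$ and $\chi$. The threshold for $\ell$ is deterministic and may depend on the data of \eqref{sde}. An event has \emph{overwhelming probability} if its complement has probability $O(\delta^q)$ for every $q$. Put
\[
M=1+\sup_{|x|\le\ell+2}|b(x)|\lesssim1 .
\]

\begin{lem}\label{lem:path}
For all $R>0$, $P(\sup_t|X_t|>R)\le Ce^{-R^2/C}$. Moreover, there is a deterministic $\Gamma$ with $2\ell\sqrt d\le\Gamma\lesssim1$ such that, with overwhelming probability, $\sup_t|X_t|\le\ell$ and
\[
\diam W(I)\le\ell\sqrt{|I|},\qquad \diam X(I)+|K|(I)\le\Gamma\sqrt{|I|}
\]
for all dyadic intervals $I\subseteq[0,1]$ with $|I|\ge\delta^2$.
\end{lem}

\begin{proof}
By A-1, $\ip{X_t}{n_t}\le-r_0$ for $d|K|$-almost all $t$. It\^o's formula and \eqref{growth} show that $\xi=(1+|X|^2)^{1/2}$ satisfies $\xi_t\le\xi_0+C\int_0^t\xi_s\,ds+m_t$, where $m$ is a continuous martingale with $\langle m\rangle_t\le t$. Gronwall's lemma and the exponential martingale inequality give the first claim. The bound on $W$ follows from Gaussian tails and a union bound.

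Assume these bounds and let $I=[s,t]$. Write $X_v=X_s+w_v+k_v$ with $k_v=K_v-K_s$. Put $\Lambda=|K|(I)$ and $\mu=\sup_I|w|\le(\ell+M)\sqrt{|I|}$. Since $\ip{X_v-X_s}{n_v}\le0$,
\[
\tfrac12|k_t|^2=\int_I\ip{k_v}{dK_v}\le\mu\Lambda .
\]
Also,
\[
r_0\Lambda\le-\int_I\ip{X_v}{dK_v}\le\ell|k_t|-\tfrac12|k_t|^2+\mu\Lambda .
\]
If $\mu\le r_0/2$, the two inequalities give $\Lambda\le8\ell^2\mu/r_0^2\lesssim\sqrt{|I|}$. This covers all $I$ with $(\ell+M)\sqrt{|I|}\le r_0/2$. A longer interval is a union of $\lesssim1$ such intervals, and then $\Lambda\lesssim1\lesssim\sqrt{|I|}$. Finally, $\diam X(I)\le2\mu+\Lambda$.
\end{proof}

The next lemma is a form of the $BV$ estimate for monotone maps in \cite{AA}.

\begin{lem}\label{lem:bv}
Let $A$ be a monotone, possibly set-valued, map on $\R^d$ with a Borel selection $A_0$. If its values on $B(x,5s)$ are bounded by $H>0$, then for $0<r\le s$,
\[
\int_{B(x,s)}\osc(A;z,r)\,dz\le C_d\,H\,r\,s^{d-1}.
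\]
\end{lem}

\begin{proof}
Let $z'\in B(z,r)$ and $v\in A(z')$, and write $v-A_0(z)=|v-A_0(z)|\,e$ with $|e|=1$. Monotonicity gives
\[
\ip{v-A_0(z)}{w-z'}\le|A_0(w)-A_0(z)|\,|w-z'|.
\]
Averaging over $w\in B(z'+re,r/2)\subset B(z,3r)$ yields
\begin{equation}\label{oscavg}
\osc(A;z,r)\le C_d\,r^{-d}\int_{|\eta|<3r}|A_0(z+\eta)-A_0(z)|\,d\eta .
\end{equation}

Let $f$ be a mollification of $A_0$ at a scale below $s$. On $B(x,4s)$ it is smooth, monotone and bounded by $H$. There the map $\Phi=\mathrm{id}+(s/H)f$ is injective, and all singular values of $\nabla\Phi$ are at least one. Hence
\[
\int_{B(x,4s)}\|\nabla\Phi\|_{\rm op}\le\int_{B(x,4s)}|\det\nabla\Phi|\le\vol B(x,5s).
\]
So $\int_{B(x,4s)}\|\nabla f\|_{\rm op}\le C_dHs^{d-1}$. Removing the mollification gives
\[
\int_{B(x,s)}|A_0(z+\eta)-A_0(z)|\,dz\le C_dH|\eta|s^{d-1}\qquad\text{for }|\eta|<3r.
\]
Now integrate \eqref{oscavg} in $z$.
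\end{proof}

We measure irregularity with three lower semicontinuous functions of $x$:
\begin{itemize}
\item $\beta(x,r)=\osc(b;x,r)$ under A-2, and $\beta(x,r)=L(r+1_{\{\dist(x,\Theta)<r\}})$ under A-3;
\item $\gamma(x,r)=1$ if $B(x,r)$ meets $\partial D$, and $\gamma(x,r)=0$ otherwise;
\item $\omega(x,r)$ is the diameter of the set of inward normals at points of $\partial D\cap B(x,r)$, and is $0$ if there are none.
\end{itemize}
For dyadic $\tau\in[\delta^2,1]$ put $r_\tau=5\Gamma\sqrt\tau$ and $\beta_\tau=\beta(\cdot,r_\tau)$. Define $\gamma_\tau$ and $\omega_\tau$ likewise, and let
\[
F_\tau(x)=\big(\sqrt\tau\,\beta_\tau(x)+\sqrt\tau\,\gamma_\tau(x)+\omega_\tau(x)\big)1_{\{|x|\le\ell\}} .
\]
Note that $F_\tau\lesssim1$.

\begin{lem}\label{lem:morrey}
If $r_\tau\le1$, then $\int_{B(x,s)}F_\tau\lesssim\tau s^{d-2}$ for all $x\in\R^d$ and $s\in[\sqrt\tau,1]$.
\end{lem}

\begin{proof}
Write $r=r_\tau$. Since $\sqrt\tau\le r\lesssim\sqrt\tau$, we may assume $s\ge r$. Let $S=B(x,s)\cap\{|z|\le\ell\}$. We have $\int_S\beta_\tau\lesssim rs^{d-1}$. Under A-3 this is immediate. Under A-2 it follows from Lemma \ref{lem:bv} applied to $z\mapsto Lz-b(z)$.

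Let $g(z)=\inf\{\lambda>0:z\in\lambda D\}$. This function is convex, positively homogeneous and $r_0^{-1}$-Lipschitz, and $\partial D=\{g=1\}$. If $n$ is an inward normal at $z$, then $v=n/\ip{n}{z}$ satisfies $\ip{v}{\cdot}\le g$, with equality at $z$. Thus $v\in\partial g(z)$, $|v|\ge1/|z|$ and $n=-v/|v|$. It follows that on $S$,
\[
\omega_\tau\le2(\ell+1)\,\gamma_\tau\,\osc(\partial g;\cdot,r).
\]

Let $f(z,r)$ denote either $1$ or $\osc(\partial g;z,r)$, and let $\lambda\in[1,1+s/\ell]$. Since $\partial g$ is constant along rays, $f(z,r)\le f(\lambda z,2r)$. Moreover $\lambda S\subset B(x,2s)$, and $\gamma_\tau(z)=1$ implies $|g(\lambda z)-\lambda|\le2r/r_0$. Substituting $z'=\lambda z$ gives
\[
\int_S\gamma_\tau(z)f(z,r)\,dz\le\int_{B(x,2s)}1_{\{|g(z')-\lambda|\le2r/r_0\}}f(z',2r)\,dz' .
\]
Averaging over $\lambda$ bounds the left side by
\[
\frac{4r\ell}{r_0s}\int_{B(x,2s)}f(z',2r)\,dz' .
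\]
The choice $f=1$ gives $\int_S\gamma_\tau\lesssim rs^{d-1}$. The other choice, with Lemma \ref{lem:bv}, gives $\int_S\omega_\tau\lesssim r^2s^{d-2}$. These three bounds prove the claim.
\end{proof}

We need two standard facts. First, reflected Brownian motion in a convex set $D$ is a strong Markov process whose transition density satisfies
\begin{equation}\label{hk}
p_t(x,y)\le\frac{C}{\vol(D\cap B(y,\sqrt t))}\exp\Big(-\frac{|x-y|^2}{Ct}\Big).
\end{equation}
For smooth boundaries this is due to Li and Yau \cite{LY}. In general it follows from volume doubling and the Poincar\'e inequality on the convex sets $D\cap B(x,r)$; see \cite{GS}. We write $E_x$ for the expectation for this process, denoted $\bar X$, started at $x$.

Second, let $M_R=\sup_{|x|\le R}|b(x)|$. By Girsanov's theorem there is a probability $Q_R$ under which $W+\int b(X)1_{\{|X|\le R\}}dt$ is a Brownian motion. Let $X^R$ be the reflected Brownian motion that it drives from $x_0$. Then, by pathwise uniqueness for the Skorokhod problem \cite{Tan} and the Cauchy--Schwarz inequality,
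\begin{equation}\label{gir}
X^R=X\ \text{ on }\{\sup_t|X_t|\le R\},\qquad P(\mathcal E)\le e^{M_R^2/2}Q_R(\mathcal E)^{1/2}
\end{equation}
for every event $\mathcal E$.

\begin{lem}\label{lem:occ}
With overwhelming probability, for all dyadic $\tau\in[\delta^2,1]$,
\[
\sum_{i<1/\tau}\omega_\tau(X_{i\tau})\lesssim1,\qquad
\sum_{i<1/\tau}(\beta_\tau+\gamma_\tau)(X_{i\tau})\lesssim\tau^{-1/2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:path}, it suffices to show $\sum_iF_\tau(X_{i\tau})\lesssim1$ for each of the $2\ell+1$ values of $\tau$, with a uniform failure probability. If $r_\tau>1$, there are $\lesssim1$ terms and the bound is trivial. So let $r_\tau\le1$.

If $y\in D$, $|y|\le\ell$ and $s\le1$, then $D\cap B(y,s)$ contains $(1-\theta)y+\theta B(0,r_0)$ with $\theta=s/(\ell+1)$. Its volume is therefore $\gtrsim s^d$. Cover $\R^d$ by cubes of diameter $\sqrt t$, and apply \eqref{hk} and Lemma \ref{lem:morrey} on each cube. For $\tau\le t\le1$ this gives
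\[
\sup_{x\in D}E_xF_\tau(\bar X_t)\lesssim t^{-d/2}\,\tau\,t^{(d-2)/2}=\tau/t .
\]
Consequently
\[
H:=\sup F_\tau+\sup_{x\in D}E_x\sum_{i<1/\tau}F_\tau(\bar X_{i\tau})\lesssim1 .
\]

We now use Khasminskii's argument. From any starting point, the sum exceeds $2H$ with probability at most $1/2$. When it first does so, it is at most $3H$. By the strong Markov property, it exceeds $3jH$ with probability at most $2^{-j}$. Take $j=\lceil4(M^2+\ell^2)\rceil\lesssim1$ and apply \eqref{gir} with $R=\ell$. The probability that $\sup_t|X_t|\le\ell$ and $\sum_iF_\tau(X_{i\tau})>3jH$ is then at most $e^{-\ell^2}$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

Let $G$ be the event on which the conclusions of Lemmas \ref{lem:path} and \ref{lem:occ} hold. It depends on $(X,W)$ only. For $t\in[t_k,t_{k+1})$ define
\[
Y_t=Z_t+\int_{t_k}^tb(Z_s)\,ds,\qquad u_t=X_t-Y_t ,
\]
and put $Y_1=y_N$ and $u_1=X_1-y_N$. The noise cancels in $u$. Between grid times,
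\begin{equation}\label{du}
du_t=\big(b(X_t)-b(Z_t)\big)dt+n_t\,d|K|_t .
\end{equation}
Further put $a=2\ell\delta$ and
\[
\Delta_k=\tau_kb(Z_{s_k})-\int_{t_k}^{t_{k+1}}b(Z_s)\,ds,\qquad
\sigma_k=\tau_k\diam\{b(Z_s):s\in[t_k,t_{k+1})\}.
\]
Clearly $|\Delta_k|\le\sigma_k$.

\begin{lem}\label{lem:step}
On $G$, suppose that $k<N$ and $|u_{t_k}|\le1$. Then for $t\in[t_k,t_{k+1})$,
\[
|Y_t-Z_t|\le M\delta,\qquad \dist(Y_t,D)\le a,\qquad \sigma_k\lesssim\delta^{3/2}.
\]
Moreover $y_{k+1}=\Pi(Y_{t_{k+1}-}+\Delta_k)$, and
\[
\sup_{t_k\le t\le t_{k+1}}\max(|u_t|,|X_t-Z_t|)-|u_{t_k}|\lesssim\delta .
\]
\end{lem}

\begin{proof}
We have $|Z_t-y_k|\le\ell\sqrt{\tau_k}$ and $|Z_t|\le\ell+2$. Thus $|b(Z_t)|\le M$ and $b^\delta(Z_t)=b(Z_t)$. This gives the bound on $Y-Z$ and the formula for $y_{k+1}$. It also gives $|Y_t-y_k|\le2\ell\sqrt{\tau_k}$.

If $\tau_k=\delta^2$, then $\dist(Y_t,D)\le a$ and $\sigma_k\le2M\delta^2$. By \eqref{du}, $|u_t-u_{t_k}|\le2M\delta^2+\Gamma\delta$.

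If $\tau_k>\delta^2$, then $(y_k,\tau_k)$ passed. The convex hull of its test points contains the closed ball of radius $2\ell\sqrt{\tau_k}$ about $y_k$, so $Y_t\in D$ by (T1). Hence $\ip{u_t}{n_t}\le0$, and \eqref{du} gives $|u_t|\le|u_{t_k}|+2M\delta$.

It remains to bound $\sigma_k$ in this case. Under A-3 the bound follows directly from (T2). Under A-2, let $A(z)=Lz-b(z)$, $r=2\ell\sqrt{d\tau_k}$ and $v=A(Z_t)-A(y_k)$. Choose a test point $z$ with $\ip{v}{z-y_k}\ge r|v|/\sqrt d$. Since $|Z_t-y_k|\le r/(2\sqrt d)$, monotonicity of $A$ and (T2) give
\[
\frac{r|v|}{2\sqrt d}\le\ip{v}{z-Z_t}\le\ip{A(z)-A(y_k)}{z-Z_t}\le2r\big(\delta^{3/2}/\tau_k+Lr\big).
\]
Therefore $\tau_k|b(Z_t)-b(y_k)|\lesssim\delta^{3/2}$.

In both cases $|u_{t_{k+1}}|\le|u_{t_{k+1}-}|+\sigma_k$, because $\Pi$ is non-expansive and fixes $X_{t_{k+1}}$.
\end{proof}

For a constant $c$ put $\rho_j=2^j\ell^c\delta$. Let $j_*$ be the largest $j$ with $\rho_j\le\delta^{2/3}$, so that $j_*\ge\ell/4$ for large $\ell$. Let $T_j$ be the first grid time $t_k$ with $|X_{t_k}-y_k|>\rho_j$, and $T_j=\infty$ if there is none. These are stopping times. The following estimate is the core of the proof.

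\begin{lem}\label{lem:stab}
There are $c=c(d,\chi)$ and an event $G'\subseteq G$ of overwhelming probability on which the following holds for $0\le j\le j_*$. For all $t\le T_j\wedge1$,
\begin{equation}\label{apriori}
|X_t-Z_t|\le\tfrac54\rho_j .
\end{equation}
For all grid times $s\le t\le T_j\wedge1$,
\begin{equation}\label{energy}
|X_t-Z_t|^2\le|X_s-Z_s|^2+\tfrac15\rho_j^2+2\int_s^t\ip{X_v-Z_v}{b(X_v)-b(Z_v)}\,dv .
\end{equation}
\end{lem}

\begin{proof}
Fix $j$, write $\rho=\rho_j$, and work on $G$ up to time $T_j\wedge1$. If $c$ is large, Lemma \ref{lem:step} gives \eqref{apriori} and $|u|\le\frac54\rho$, and also $a\le\rho$. The exponents hidden in $\lesssim$ below do not depend on $c$ or $j$.

\emph{Step 1: a reference normal.}
Put $h=\delta^2$ and $\mathsf d(x)=\dist(x,\partial D)$. Call a time $ih\in[0,1]$ \emph{marked} if $\mathsf d(X_{ih})\le\Gamma\delta$. At a marked time choose, measurably in $X_{ih}$, a nearest boundary point $z$ and an inward normal $\nu_{ih}$ at $z$ with $X_{ih}=z+\mathsf d(X_{ih})\nu_{ih}$. Then
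\begin{equation}\label{near}
\ip{X_{ih}-y}{\nu_{ih}}\le\mathsf d(X_{ih})\qquad\text{for all }y\in D.
\end{equation}
Keep $\nu$ constant until the next marked time, and put $\nu=0$ before the first one.

Let $t<t'$ be consecutive marked times. Choose a dyadic $\tau$ with $\tau\le t'-t<2\tau$, and $i$ with $t\in[i\tau,(i+1)\tau)$. Both boundary points lie within $4\Gamma\sqrt\tau$ of $X_{i\tau}$, so $|\nu_{t'}-\nu_t|\le\omega_\tau(X_{i\tau})$. Each pair $(\tau,i)$ arises from at most one $t$. By Lemma \ref{lem:occ}, the total variation of $\nu$ satisfies
\begin{equation}\label{tv}
\operatorname{Var}(\nu)\le1+\sum_\tau\sum_{i<1/\tau}\omega_\tau(X_{i\tau})\lesssim1 .
\end{equation}

\emph{Step 2: a corrected squared error.}
Let $\varphi(0)=0$ and $\varphi'(x)=2\min(x_+,a)$. The function $\varphi$ is convex and $2a$-Lipschitz. Put
\[
\Psi(u,\nu)=|u|^2-\varphi(\ip{u}{\nu}),\qquad \nabla_u\Psi=2u-\varphi'(\ip{u}{\nu})\nu .
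\]
Then
\begin{equation}\label{equiv}
|u|^2-2a|u|\le\Psi(u,\nu)\le|u|^2,\qquad|\nabla_u\Psi|\le4|u| .
\end{equation}
We follow $\Psi(u_t,\nu_t)$ in time. All grid times are multiples of $h$. At the grid time $t_{k+1}$ we first update $\nu$, then subtract $\Delta_k$ from $u$, and finally apply the projection. By \eqref{tv}, all updates of $\nu$, at grid times or not, change $\Psi$ in total by at most
\[
2a\cdot\tfrac54\rho\cdot\operatorname{Var}(\nu)\lesssim\delta\rho .
\]

\emph{Step 3: the drift.}
Since $u=(X-Z)-(Y-Z)$,
\[
\ip{\nabla_u\Psi}{b(X)-b(Z)}\le2\ip{X-Z}{b(X)-b(Z)}+2(M\delta+a)|b(X)-b(Z)| .
\]
Take the dyadic $\tau\in[\rho^2,2\rho^2)$. For $t\in[i\tau,(i+1)\tau]$, both $X_t$ and $Z_t$ lie in $B(X_{i\tau},r_\tau)$. By Lemma \ref{lem:occ},
\[
\int_0^{T_j\wedge1}|b(X_t)-b(Z_t)|\,dt\le\tau\sum_i\beta_\tau(X_{i\tau})\lesssim\rho .
\]
So the drift contributes the integral in \eqref{energy}, plus an amount $\lesssim\delta\rho$.

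\emph{Step 4: the reflection of $X$.}
Suppose $X_t\in\partial D$ with $t\in(ih,(i+1)h)$. Then $ih$ is marked, and $|n_t-\nu_t|\le\omega_h(X_{ih})$. By Lemma \ref{lem:step}, $\ip{u_t}{n_t}\le\dist(Y_t,D)\le a$. Since $2x\le\varphi'(x)$ for $x\le a$, and $\varphi'$ is $2$-Lipschitz,
\[
2\ip{u_t}{n_t}\le\varphi'(\ip{u_t}{\nu_t})+2|u_t|\,\omega_h(X_{ih}).
\]
Also $\ip{\nu_t}{n_t}\ge1-\omega_h(X_{ih})$ and $0\le\varphi'\le2a$. Therefore
\[
\ip{\nabla_u\Psi}{n_t}\le2(|u_t|+a)\,\omega_h(X_{ih})\le5\rho\,\omega_h(X_{ih}).
\]
Each such interval carries $|K|$-mass at most $\Gamma\delta$. The total contribution is at most $5\rho\Gamma\delta\sum_i\omega_h(X_{ih})\lesssim\delta\rho$.

\emph{Step 5: the projections do not increase $\Psi$.}
Suppose the projection at $t_{k+1}$ moves the point by $\lambda_0n$, with $\lambda_0>0$ and $|n|=1$. Then $n$ is an inward normal at $y_{k+1}\in\partial D$. Write $x=X_{t_{k+1}}$, $\nu=\nu_{t_{k+1}}$ and $u(\lambda)=x-y_{k+1}+\lambda n$. The projection changes $u(\lambda_0)$ into $u(0)$.

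The closed ball of radius $\mathsf d(x)$ about $x$ lies in $D$, so $\ip{x-y_{k+1}}{n}\ge\mathsf d(x)$. Hence, for $\lambda\ge0$,
\[
\frac{d}{d\lambda}\Psi(u(\lambda),\nu)\ge2(\mathsf d(x)+\lambda)-\varphi'(\ip{u(\lambda)}{\nu}).
\]
If $t_{k+1}$ is marked, then $\ip{u(\lambda)}{\nu}\le\mathsf d(x)+\lambda$ by \eqref{near}. If it is not, then $2\mathsf d(x)>2a\ge\varphi'$. In both cases the derivative is non-negative, which proves the claim.

\emph{Step 6: the random evaluation times.}
As $\varphi$ is convex, subtracting $\Delta_k$ increases $\Psi$ by at most $-\xi_k+\sigma_k^2$, where
\[
\xi_k=\ip{\nabla_u\Psi(u_{t_{k+1}-},\nu_{t_{k+1}})}{\Delta_k},\qquad|\xi_k|\le5\rho\sigma_k .
\]
Outside the event $G\cap\{k<N,\ t_k<T_j\}$, redefine $\xi_k=\sigma_k=0$.

Every step lies in some interval $[i\delta,(i+1)\delta]$, on which $Z$ stays in $B(X_{i\delta},r_\delta)$ by \eqref{apriori}. Lemmas \ref{lem:step} and \ref{lem:occ} give the sure bound
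\[
\sum_k\sigma_k^2\lesssim\delta^{3/2}\sum_k\sigma_k\le\delta^{3/2}\cdot\delta\sum_i\beta_\delta(X_{i\delta})\lesssim\delta^2 .
\]

Let $\mathcal G_k=\sigma(X,W,U_0,\dots,U_{k-1})$. The event just named, $\sigma_k$, and the gradient in $\xi_k$ are $\mathcal G_k$-measurable. Since $U_k$ is uniform and independent of $\mathcal G_k$, we have $E(\xi_k\mid\mathcal G_k)=0$. By the Azuma--Hoeffding inequality with predictable bounds,
\[
\max_m\Big|\sum_{k<m}\xi_k\Big|\lesssim\delta\rho
\]
outside an event of probability at most $2e^{-\ell^2/2}$. Let $G'$ be $G$ with these events removed for all $j\le j_*\le\ell$.

At grid times $u=X-Z$. Adding Steps 2--6 and using \eqref{equiv}, we obtain \eqref{energy} with $\ell^{c'}\delta\rho$ in place of $\frac15\rho^2$, where $c'$ does not depend on $c$. Choose $c\ge c'+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The error rarely doubles many times.}
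We claim that for every $q$,
\begin{equation}\label{tail}
P(G'\cap\{T_j<\infty\})\le C_q2^{-qj},\qquad 0\le j\le j_* .
\end{equation}
On this event, let $1\le i\le j$. By \eqref{apriori}, the error at $T_{i-1}$ is at most $\frac58\rho_i$. The error at $T_i$ exceeds $\rho_i$. So \eqref{energy} gives
\begin{equation}\label{double}
\int_{T_{i-1}}^{T_i}\ip{X_t-Z_t}{b(X_t)-b(Z_t)}\,dt\ge\tfrac15\rho_i^2 .
\end{equation}

Under A-2 the integrand is at most $2L\rho_i^2$. Hence $T_i-T_{i-1}\ge1/(10L)$, so the event is empty for $j>10L$, and \eqref{tail} follows.

Under A-3 the integrand is at most $4L\rho_i^2f_i(X_t)$, where
\[
f_i(x)=1+(2\rho_i)^{-1}1_{\{\dist(x,\Theta)<2\rho_i\}} .
\]
By \eqref{hk} and the two volume bounds in A-3, the probability that $\dist(\bar X_s,\Theta)<r$ is at most $Cr/\sqrt s$ for $s\le1$, uniformly in the starting point. Thus
\[
\sup_{x\in D}E_x\int_0^tf_i(\bar X_s)\,ds\le C\sqrt t\qquad\text{for }t\le1,
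\]
with $C$ independent of $i$ and $\ell$. For $j\ge2$ and $R\ge1$, consider the events
\[
\mathcal E_i=\Big\{T_i<\infty,\ T_i-T_{i-1}\le\frac2j,\ \int_{T_{i-1}}^{T_i}f_i(X^R_t)\,dt\ge\frac1{20L}\Big\}.
\]
The event $\mathcal E_i$ is determined by time $T_i$. By the strong Markov property and Markov's inequality, its $Q_R$-probability given the past at $T_{i-1}$ is at most $Cj^{-1/2}$.

If $T_j<\infty$, at least $j/2$ of the differences $T_i-T_{i-1}$ are at most $2/j$. By \eqref{double}, at least $j/2$ of the events $\mathcal E_i$ therefore occur on $G'\cap\{T_j<\infty\}\cap\{\sup_t|X_t|\le R\}$. For large $j$, this has $Q_R$-probability at most $2^j(Cj^{-1/2})^{j/2}$. As $M_R\le CR$, Lemma \ref{lem:path} and \eqref{gir} give
\[
P(G'\cap\{T_j<\infty\})\le Ce^{-R^2/C}+e^{CR^2}2^{j/2}(Cj^{-1/2})^{j/4}.
\]
The choice $R^2=j\sqrt{\log j}$ proves \eqref{tail}.

Since $j_*\ge\ell/4$, the event $G''=G'\cap\{T_{j_*}=\infty\}$ has overwhelming probability. On $G''$ let $J$ be the least $j$ with $T_j=\infty$. By \eqref{tail} and \eqref{apriori},
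\begin{equation}\label{good}
\|\rho_J1_{G''}\|_p\le C_p\ell^c\delta,\qquad\sup_t|X_t-Z_t|\le\tfrac54\rho_J\ \text{ on }G''.
\end{equation}

\emph{The number of steps.}
Work on $G''$ and fix a dyadic $\tau\in(\delta^2,\delta]$. Let $\tau'$ be the smallest dyadic number with $\tau'\ge\max(\tau,\rho_J^2)$. Then $\tau'\le\delta$ and $\sqrt{\tau'}\le\sqrt\tau+2\rho_J$.

Suppose the test fails for $[t_k,t_k+\tau]\subseteq[i\tau',(i+1)\tau']$. The closed ball of radius $2\ell\sqrt{d\tau}$ about $y_k$ lies in $B(X_{i\tau'},r_{\tau'})$. If (T1) fails, then $\gamma_{\tau'}(X_{i\tau'})=1$. If (T2) fails, then $\tau\beta_{\tau'}(X_{i\tau'})>\delta^{3/2}$ under either assumption.

Each dyadic interval is tested at most once. By Lemma \ref{lem:occ}, the number of failures at length $\tau$ is at most
\[
\frac{\tau'}{\tau}\sum_i\big(\gamma_{\tau'}+\tau\delta^{-3/2}\beta_{\tau'}\big)(X_{i\tau'})
\lesssim\frac{\sqrt{\tau'}}{\tau}+\frac{\sqrt{\tau'}}{\delta^{3/2}}
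\le\frac2\delta+\frac{2\rho_J}{\delta^2}.
\]
Summing over the $\ell$ values of $\tau$ gives $N\lesssim\rho_J\delta^{-2}$ on $G''$.

\emph{The exceptional event.}
We always have $N\le\delta^{-2}$. Since $\Pi(0)=0$ and $\tau_k|b^\delta|\le1$, we also have
\[
\sup_t|Z_t|\le|x_0|+(\delta^{-2}+1)\big(1+2\sup_t|W_t|\big).
\]
By Lemma \ref{lem:path} and H\"older's inequality, the complement of $G''$ contributes $O(\delta)$ to both norms in the theorem. Together with \eqref{good}, this proves the first two estimates for large $\ell$. The same crude bounds cover the finitely many remaining values of $\ell$. The last estimate follows from $\delta^{-1}\le EN\le C\ell^\kappa\delta^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mc}]
Let $f_\ell$ be the value of $f(y_N)$ at level $\ell$, and let $f_0=0$. Draw an independent level $\mathsf L$ with $P(\mathsf L=\ell)=\pi_\ell$ proportional to $2^{-3\ell/2}$. Return $(f_{\mathsf L}-f_{\mathsf L-1})/\pi_{\mathsf L}$, computing both values on one Brownian path. Each scheme asks for $W$ at increasing times, so the path can be generated by always serving the earlier request.

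By Theorem \ref{thm:main}, $\|f_\ell-f_{\ell-1}\|_2\le C\ell^\kappa2^{-\ell}$. Hence the mean is $\sum_\ell E(f_\ell-f_{\ell-1})=Ef(X_1)$. The second moment is at most $C\sum_\ell\ell^{2\kappa}2^{-\ell/2}$, and the expected cost is at most $C\sum_\ell\ell^{\kappa}2^{-\ell/2}$. Both are finite. Averaging $O(\varepsilon^{-2})$ independent copies completes the proof.
\end{proof}

\end{document}
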